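\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\lb}{\mathord{[}}
\newcommand{\rb}{\mathord{]}}
\newcommand{\lu}{\mathord{\lceil}}
\newcommand{\ru}{\mathord{\rceil}}
\newcommand{\wl}{\mathord{\lhd}}
\newcommand{\wri}{\mathord{\rhd}}
\newcommand{\Cat}{\mathscr{C}}
\newcommand{\Diag}{\mathscr{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gen}[1]{\mathsf{#1}}

\title{Local String Diagrams for Closed Symmetric Monoidal Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
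Reader and Di Giorgio present the free closed symmetric monoidal category by string diagrams with bracket wires, using infinitely many generators and equations whose use depends on their context. We show that on the same wires, with none added, finitely many generators and equations suffice, and that they need no side conditions. This holds for every recursively enumerable closed theory on finitely many sorts. For the free category on a finite signature, equal diagrams are moreover joined by polynomially many rewrites. The price is that brackets are not always balanced in the interior of a diagram. We prove that this cannot be avoided: if brackets stay balanced, generators must have width linear in the size of the types, whatever side conditions are imposed.
\end{abstract}

\section{Introduction}

A string diagram can be checked and rewritten by looking at one small region at a time. This is much of what makes the notation of Joyal and Street~\cite{JS} useful: any picture assembled from the generators is a morphism, and an equation applies wherever one of its sides appears. Symmetric monoidal categories fit this pattern completely. Over a finite signature, their structure is presented by finitely many crossings of single wires and finitely many equations~\cite{Burroni}.

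Closed symmetric monoidal categories, the models of the linear $\lambda$-calculus, have been harder to draw. Reader and Di Giorgio~\cite{RD} depict the internal hom $A\multimap B$ as a row of four wires $\lb A^*B\rb$, in which two bracket wires enclose an upward and a downward wire. Their main theorem says that the resulting diagrams form, up to equivalence, the free closed symmetric monoidal category on a signature. Their calculus is not local, however. Its generators and equations are infinite families indexed by arbitrarily wide types. They also depend on context: a downward wire may leave a bracket only if no upward wire lies directly inside that bracket, however far away.

In this paper we determine whether the calculus can be made local. We prove three results.
\begin{enumerate}
\item \emph{Finite completeness} (Theorem~\ref{thm:main}). On exactly the wires of~\cite{RD} there is a finite set of generators and equations such that every diagram between two types is a morphism, every morphism arises in this way, and two diagrams denote the same morphism precisely when they are related by the equations. This holds for free categories on finite signatures, and more generally for every recursively enumerable closed theory on finitely many sorts.
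\item \emph{Short proofs} (Theorem~\ref{thm:short} and Corollary~\ref{cor:short}). For a free category on a finite signature, the calculus can be chosen so that equal diagrams are joined by polynomially many rewrites. For other theories this is possible exactly when the word problem is in NP.
\item \emph{Optimality} (Theorem~\ref{thm:lower}). The horizontal slices of our diagrams need not have balanced brackets, and no calculus with generators of bounded width can avoid this, even with side conditions.
\end{enumerate}

The construction behind the first result needs workspace, and we take it from the mismatched pairs of brackets, which never occur in a type. The main difficulty is that a local rule cannot tell whether a bracket belongs to a type or to the workspace, since its partner may be arbitrarily far away. We therefore let a bracket be used only after it has received a licence, obtained by comparing it with its partner. The calculus is generated from a program, and we do not claim that it is small or convenient for calculation by hand.

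{\bf Synopsis.} Section~\ref{sec:theories} fixes what a local calculus is and puts closed theories in this form, with infinitely many generators. Section~\ref{sec:lower} gives the example behind the lower bound. Section~\ref{sec:calculus} defines the finite calculus. Section~\ref{sec:complete} proves it sound and complete and bounds the length of proofs. One ingredient, a simulation of machines by diagrams, is constructed in Appendix~\ref{app}.

\subsection{Related Work}

Other notations for closed structure, such as those of Baez and Stay~\cite{BS} and of Ghica and Zanasi~\cite{GZ}, enclose whole subdiagrams in bubbles and label wires by arbitrary types. Proof nets~\cite{Trimble,BCST,GHP} absorb many equations, but rely on a global correctness criterion. The strongest result of this kind is due to Acclavio, Heijltjes and Hughes~\cite{AHH}, who give canonical nets for intuitionistic multiplicative linear logic with its unit. We use it in Corollary~\ref{cor:short}.

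Closer to our aim are Acclavio's proof diagrams~\cite{Acclavio}, where control strings make correctness visible on the boundary, and the decomposition of functor boxes into wires by Braithwaite and Rom\'an~\cite{BR}. Proof diagrams have a wire for every formula, so their presentation is infinite.

The idea of replacing an enumerable set of equations by the finitely many rules of a machine comes from the embedding theorems of Higman~\cite{Higman} for groups and Murskii~\cite{Murskii} for semigroups. Bergstra and Tucker~\cite{BT} use it for data types, and Birget~\cite{Birget} relates the length of the resulting derivations to nondeterministic time. Our appendix follows this tradition. All of these constructions enlarge the language, and the work in Sections~\ref{sec:calculus} and~\ref{sec:complete} consists in avoiding any new wire.

\section{Bracket Diagrams as Monoidal Theories}\label{sec:theories}

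\subsection{Objects}

Fix a finite set of sorts. The set $\Omega$ of wires of~\cite{RD} consists of the \emph{atoms} $A$ and $A^*$ for each sort $A$, the downward brackets $\lb$ and $\rb$, and the upward brackets $\lu$ and $\ru$. We write $I$ for the empty word.

\begin{definition}
The \emph{balanced} words are generated by
\[
W ::= I \mid aW \mid \lb W\rb W \mid \lu W\ru W \qquad (a\text{ an atom}).
\]
A balanced word is thus a sequence of \emph{items}, each an atom or a bracketed word. Its \emph{lists} are this sequence and the sequences of items directly inside each pair of brackets. The items $A$ and $\lb W\rb$ are \emph{covariant}. A \emph{type} is a sequence of covariant items.
\end{definition}

The dual $W^*$ is obtained by reversing $W$ and exchanging $A$ with $A^*$, $\lb$ with $\ru$, and $\rb$ with $\lu$. Let $W^+$ be the sequence of covariant items of $W$, and let $W^-=(W^*)^+$. A type denotes a formula: juxtaposition is $\otimes$, and $\lb W\rb$ denotes $W^-\multimap W^+$.

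\subsection{Morphisms and Equations}

\begin{definition}
A \emph{monoidal theory} $T$ consists of wires, generators $g\colon u\to v$ between words of wires, and equations. A \emph{step} $p\,g\,q\colon puq\to pvq$ is a generator with words of wires on either side. A \emph{diagram} is a finite sequence of composable steps, and the words through which it passes are its \emph{slices}. An \emph{equation} is a pair of parallel diagrams.

A \emph{rewrite} replaces consecutive steps $p\,l\,q$ by $p\,r\,q$, or conversely. Here $l=r$ is an equation of $T$ or an \emph{interchange law}
\[
(g\,m\,u');(v\,m\,g')=(u\,m\,g');(g\,m\,v'),
\]
for generators $g\colon u\to v$ and $g'\colon u'\to v'$ and a word $m$. Diagrams modulo rewrites form a strict monoidal category $\Diag_T$.
\end{definition}

These are ordinary planar string diagrams, with no restriction on where a generator or an equation is used. All our functors between monoidal categories are strict monoidal unless they are given by a context. A word $w'$ is \emph{reachable} from $w$ if there is a diagram $w\to w'$. A theory is \emph{finite} if it has finitely many wires, generators and equations. It is \emph{recursively enumerable} (r.e.) if it has finitely many wires and a program can list its generators, with their boundaries, and its equations.

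\subsection{Closed Theories}

\begin{definition}
A \emph{closed theory} consists of a set $\Sigma$ of symbols $f\colon X\to Y$ between types and a set $E$ of equations between terms. \emph{Terms} are built from $\Sigma$, identities, symmetries, evaluations and coevaluations by composition, $\otimes$ and $\multimap$, and they carry their types. The category $\Cat_{\Sigma,E}$ has the types as objects. Its morphisms are those between the corresponding formulas in the closed symmetric strict monoidal category presented by $\Sigma$ and $E$. The theory is r.e.\ if $\Sigma$ and $E$ are.
\end{definition}

\begin{example}\label{ex:theories}
If $E$ is empty, then $\Cat_{\Sigma,E}$ is the free category described by the main theorem of Reader and Di Giorgio~\cite[Theorem 4.11]{RD}. Adding natural cocommutative comonoids at all types, compatible with $\otimes$, gives the free cartesian closed category~\cite{Fox}. Adding a sort $\bot$ and inverses for the maps $X\to(X\multimap\bot)\multimap\bot$ gives the free $*$-autonomous category. Both additions are r.e.
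\end{example}

A \emph{bracket theory} is a monoidal theory on the wires $\Omega$ whose generators and equations have balanced sources and targets.

\begin{lemma}\label{lem:bracket}
For every r.e.\ closed theory there is an r.e.\ bracket theory $\mathcal B$ such that the full subcategory of $\Diag_{\mathcal B}$ on the types is isomorphic to $\Cat_{\Sigma,E}$. Its generators are $f\colon X\to Y$ and $f^*\colon Y^*\to X^*$, for all terms $f\colon X\to Y$, and the diagram $\lb f^*g\rb$ corresponds to $f\multimap g$.
\end{lemma}

\begin{proof}
Let $\mathscr P$ be the following category on the balanced words. A morphism $U\to W$ is a pair $(f\colon U^+\to W^+,\ g\colon W^-\to U^-)$ of morphisms of $\Cat_{\Sigma,E}$, where we identify $(s\otimes f,g)$ with $(f,s\otimes g)$ for every scalar $s\colon I\to I$. Define a tensor product and two bracketing operations by
\[
(f,g)\otimes(f',g')=(f\otimes f',g'\otimes g),\qquad
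\lb(f,g)\rb=(g\multimap f,\id_I),\qquad
\lu(f,g)\ru=(\id_I,f\multimap g).
\]
They are well defined and functorial, because a scalar can be pulled out of either argument of a composite, a tensor product or an internal hom. On types, $(f,s)\mapsto s\otimes f$ identifies $\mathscr P$ with $\Cat_{\Sigma,E}$.

Give $f$ the \emph{value} $(f,\id_I)$ and $f^*$ the value $(\id_I,f)$. A balanced factor of a balanced word consists of consecutive items of one list. The context of one such factor, or of two disjoint ones, is therefore built from tensor products and bracketings, and is functorial in its one or two holes. Hence every diagram with balanced source has a value in $\mathscr P$. This value is unchanged by interchange, and by replacing a subdiagram between types with another of the same value.

Take as equations all pairs of diagrams between types that have the same value. This set is r.e., and the value map is the required isomorphism.
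\end{proof}

\section{An Example That Needs Unbalanced Slices}\label{sec:lower}

The side conditions of~\cite{RD} cannot simply be dropped. Letting a wire leave any bracket gives a diagram $I\to\lb A^*A\rb\to\lb A^*\rb A$, although the free category has no morphism $I\to(A\multimap I)\otimes A$. We now show that no other choice of local rules works while the slices stay balanced.

In this section there are two sorts $A$ and $B$, and $\Sigma$ and $E$ are empty. There is then a morphism $P\to Q$ exactly when $P\vdash Q$ is provable in intuitionistic multiplicative linear logic. Provable sequents have cut-free proofs with atomic axioms~\cite{KM,AHH}. Fix $N\geq1$ and put
\[
X=\lb\,\underbrace{A^*\cdots A^*}_{N}\,\rb,\qquad Y=\lb\,\underbrace{B^*\cdots B^*}_{N}\,\rb .
\]
These types denote $A^{\otimes N}\multimap I$ and $B^{\otimes N}\multimap I$. For a word $w$, let $\alpha(w)$ be the number of letters $A$ minus the number of letters $A^*$, and define $\beta(w)$ in the same way for $B$. On a type these are the usual signed counts of atoms, so they agree on the two sides of a provable sequent.

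\begin{lemma}\label{lem:pure}
Let $Z$ be balanced, with $XY\vdash\lb Z\rb$ and $\lb Z\rb\vdash YX$. In each list of $Z$, either $N$ divides $\alpha(S)$ for every item $S$, or $N$ divides $\beta(S)$ for every item $S$.
\end{lemma}

\begin{proof}
The list corresponds to a subformula $U=P\multimap Q$ of $\lb Z\rb$, and each of its items, or the dual of that item, is a tensor factor of $P$ or of $Q$. If $R'$ is $R\otimes C$, $C\otimes R$, $R\multimap C$ or $C\multimap R$, then $R\multimap R\vdash R'\multimap R'$. By induction $U\multimap U\vdash\lb Z\rb\multimap\lb Z\rb$. So there is a cut-free proof of
\[
X,\ Y,\ U\multimap U\ \vdash\ Y\otimes X .
\]
Follow the hypothesis $U\multimap U$ upwards to its left rule, whose first premise is some $\Gamma\vdash U$. Continue in the second premise, following the new hypothesis $U$ to its left rule, whose first premise is some $\Gamma'\vdash P$.

Along this branch, every other hypothesis is $X$, $Y$, or a possibly empty tensor product of atoms. A product containing $A$ becomes a hypothesis only after the right rule for $X$, and one containing $B$ only after the right rule for $Y$. Above either of these rules, all goals on the branch are products of atoms. So at most one of the two rules occurs on the branch, and by symmetry we may assume that the one for $X$ does not.

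Call a context \emph{tame} if it consists of copies of $X$ and $Y$ and of possibly empty products of $B$. Then $\Gamma$ and $\Gamma'$ are tame, and we have $\Gamma'\vdash P$ and $\Gamma,\Gamma'\vdash Q$. If a tame context proves a tensor product, then each factor is proved by some tame context. Indeed, in a cut-free proof each left rule has a premise with the same goal and a tame context, and we follow these premises up to the right rule. Since $N$ divides the count $\alpha$ of every tame context, it divides $\alpha(S)$ for every item $S$ of the list.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $XY=Z_0,Z_1,\dots,Z_m=YX$ be balanced words such that there is a morphism $\lb Z_j\rb\to\lb Z_{j+1}\rb$ for each $j$. Then for some $j$ it is impossible to write $Z_j=puq$ and $Z_{j+1}=pvq$ with both $u$ and $v$ shorter than $N$.
\end{theorem}

\begin{proof}
For a word $w=w_1\cdots w_n$ put $\lambda(w)=\sum_{i<k}\alpha(w_i)\beta(w_k)$. Then $\lambda(XY)=N^2$ and $\lambda(YX)=0$. It suffices to show that $\lambda(Z)=\lambda(Z')$ for consecutive words $Z=puq$ and $Z'=pvq$ with $u$ and $v$ shorter than $N$. The words $u$ and $v$ have the same counts, so
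\begin{equation}\label{eq:window}
\lambda(Z)-\lambda(Z')=\lambda(u)-\lambda(v).
\end{equation}
Grouping the pairs of atoms by the list in which they separate gives
\begin{equation}\label{eq:lists}
\lambda(Z)=\sum_{\text{lists of }Z}\ \ \sum_{S\text{ before }S'}\alpha(S)\beta(S'),
\end{equation}
and likewise for $Z'$.

Attach to each prefix $w$ of $Z$ or $Z'$ the point $(\alpha(w),\beta(w))$. The points met along $u$ and $v$ form a closed lattice path of length at most $2N-2$, so they lie in a square of $N\times N$ lattice points. Reduce all the points modulo $N$ into this square. The differences between consecutive reduced points define new weights $(\alpha',\beta')$ for the letters of $Z$ and of $Z'$.

The new weights vanish on brackets, equal the old weights on $u$ and $v$, and are the same in $Z$ and $Z'$ on $p$ and $q$. So \eqref{eq:window} and \eqref{eq:lists} also hold for the corresponding sum $\lambda'$, and the right-hand side of \eqref{eq:window} is unchanged. If $N$ divides $\alpha(S)$ then $\alpha'(S)=0$, and similarly for $\beta$. Lemma~\ref{lem:pure} and \eqref{eq:lists} now give $\lambda'(Z)=\lambda'(Z')=0$. Hence $\lambda(u)=\lambda(v)$.
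\end{proof}

Since $\lb Z\rb\cong Z$ for a type $Z$, the theorem applies to every factorisation of the symmetry $XY\to YX$ through types, whatever conditions govern its steps. The word $XY$ has length $2N+4$, so some step must span about half of it. In a calculus without side conditions, any diagram can be placed between two brackets, and we obtain the following.

\begin{corollary}\label{cor:lower}
Consider a finite monoidal theory in which a diagram between two types exists only if a morphism does. For large $N$, every diagram $XY\to YX$ has a slice that is not a balanced word.\qed
\end{corollary}

\section{A Finite Calculus}\label{sec:calculus}

Fix an r.e.\ bracket theory $\mathcal B$. We first build a finite theory $T$ that works on \emph{frozen} copies of the wires. We then join it to the original wires, obtaining a theory $V$. Finally we spell every wire of $T$ as a word of brackets, obtaining the calculus $F$.

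From now on $y$ ranges over the opening brackets and $z$ over the closing brackets. The two \emph{mismatched pairs} are
\[
\mathsf a=\lb\,\ru\qquad\text{and}\qquad\mathsf b=\lu\,\rb .
\]

\subsection{Frozen Wires}

Let $\Lambda$ consist of a frozen copy $\hat x$ of each $x\in\Omega$, together with five \emph{tokens}: a wire $t_x$ for each bracket $x$, and the \emph{licence} $\ell$. The theory $T_0$ has the wires $\Lambda$ and the following generators.
\[
\begin{array}{ll}
\hat g\colon\hat u\to\hat v & \text{for each generator $g\colon u\to v$ of $\mathcal B$},\\[2pt]
\gen{emit}_y\colon\hat y\to\hat y\,t_y,\quad \gen{emit}_z\colon\hat z\to t_z\,\hat z,\\[2pt]
\gen{check}\colon t_y\,\hat W\,t_z\to\ell\,\hat W\,\ell & \text{for $W$ balanced and $yz$ not mismatched},\\[2pt]
\gen{del}\colon t\to I & \text{for each token $t$}.
\end{array}
\]
Let $\varepsilon$ erase hats and tokens, send $\hat g$ to $g$, and send the other generators to identities. The equations of $T_0$ are all parallel pairs with the same image in $\Diag_{\mathcal B}$. Thus $T_0$ is r.e., and $d\mapsto\hat d$ is a bijection $\Diag_{\mathcal B}(u,v)\to\Diag_{T_0}(\hat u,\hat v)$ with inverse $\varepsilon$.

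\begin{lemma}\label{lem:licence}
Let $w$ be reachable in $T_0$ from $\hat W$ with $W$ balanced, or from $t_y^mt_z^n$ with $yz$ mismatched. Then $\varepsilon(w)$ is balanced, and every $\ell$ in $w$ is enclosed by a pair of frozen brackets.
\end{lemma}

\begin{proof}
We show by induction that $\varepsilon(w)$ is balanced and that every unenclosed token is one of the initial tokens. A step $\hat g$ replaces a balanced factor without tokens by another one. A step $\gen{emit}$ creates an enclosed token, and $\gen{del}$ creates none. The two tokens of a $\gen{check}$ are enclosed by the same brackets. They cannot be unenclosed, because the initial tokens contain no matching pair.
\end{proof}

The next proposition is proved in Appendix~\ref{app}. The \emph{size} of a diagram is the length of its written form, slices included. A family of equalities has \emph{short proofs} if each can be derived by a number of rewrites polynomial in the size of the given diagrams.

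\begin{proposition}\label{prop:machine}
There are a finite theory $T$, whose wires include $\Lambda$, and a functor $J\colon\Diag_{T_0}\to\Diag_T$, computable and fixing objects, with the following properties.
\begin{enumerate}
\item[(a)] $J$ is full and faithful.
\item[(b)] Let $w'$ be reachable in $T$ from a word $w$ over $\Lambda$. Every factor of $w'$ that is a word over $\Lambda$ is a factor of some word reachable from $w$ in $T_0$. The same holds for prefixes and for suffixes.
\item[(c)] There are diagrams $k_1,k_2\colon e\to I$ such that, for all diagrams $s_1,s_2\colon w\to I$ of $T$ with $w$ over $\Lambda$, some $r\colon w\to e$ satisfies $r;k_1=s_1$ and $r;k_2=s_2$.
\item[(d)] Suppose that the generators of $T_0$ are recognisable in polynomial time, and let $\mathcal N$ be an NP set of equalities valid in $\Diag_{T_0}$. Then we may also arrange the following. The functor $J$ is computable in polynomial time. Each diagram of $T$ between words over $\Lambda$ has a short proof of equality with some $Js$, where $s$ has polynomial size. The equalities in (c), and the images under $J$ of those in $\mathcal N$, have short proofs.
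\end{enumerate}
\end{proposition}

We use the names $\gen{emit}$, $\gen{check}$ and $\gen{del}$ also for their images under $J$.

\subsection{Freezing and Thawing}

The theory $V$ extends $T$ by the wires $\Omega$ and the generators below, where $x\in\Omega$ and $a$ is an atom.
\[
\begin{array}{lll}
\gen{thaw}_x\colon\hat x\to x, & \gen{probe}_y\colon y\to y\,t_y, & \gen{probe}_z\colon z\to t_z\,z,\\[2pt]
\gen{freeze}_a\colon a\to\hat a, & \gen{freeze}_y\colon y\,\ell\to\hat y, & \gen{freeze}_z\colon\ell\,z\to\hat z.
\end{array}
\]
So any bracket may announce its direction to its inner side, but only a licensed bracket may be frozen. We add the following equations, together with their mirror images for closing brackets.
\begin{align}
\gen{thaw}_a;\gen{freeze}_a&=\id, &
(\gen{thaw}_y\,\ell);\gen{freeze}_y&=\hat y\,\gen{del}, &
\gen{thaw}_y;\gen{probe}_y&=\gen{emit}_y;(\gen{thaw}_y\,t_y),\label{eq:nat}\\
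\gen{freeze}_a;\gen{thaw}_a&=\id, &
\gen{freeze}_y;\gen{thaw}_y&=y\,\gen{del}, &
\gen{probe}_y;(y\,\gen{del})&=\id.\label{eq:cancel}
\end{align}

\subsection{Spelling with Brackets}

List the wires of $T$ as $h_1,h_2,\dots$ and give them the \emph{codewords}
\[
\phi(h_j)=\mathsf{aa}\,(\mathsf{ba})^j\,\mathsf{bb}.
\]
This is a standard overlap-free code: two occurrences of codewords that share a letter coincide. Indeed, opening and closing brackets alternate in a codeword, so an overlap respects the division into pairs. Moreover $\mathsf{aa}$ occurs only at the start of a codeword, and $\mathsf{bb}$ only at its end. Put $\phi(x)=x$ for $x\in\Omega$.

\begin{definition}
The theory $F$ has the wires $\Omega$ and a generator $\phi(g)\colon\phi(u)\to\phi(v)$ for each generator $g\colon u\to v$ of $V$. Its equations are the images under $\phi$ of those of $V$, together with
\begin{equation}\label{eq:erase}
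p\,\phi(k_1)\,q=p\,\phi(k_2)\,q
\end{equation}
for each way of splitting a codeword into nonempty words $p$ and $q$.
\end{definition}

The theory $F$ is finite, and $\phi$ is a functor $\Diag_V\to\Diag_F$. Equation~\eqref{eq:erase} will serve to erase whatever is drawn between the wires of a codeword.

\section{Soundness and Completeness}\label{sec:complete}

We compare $\mathcal B$ with $V$ by bringing diagrams to a form in which they freeze their input, work in $T$, and thaw the result. We then compare $V$ with $F$ by decomposing each slice into codewords.

\subsection{Normalisation}

Define $\rho\colon\Diag_V\to\Diag_T$ to be the identity on $T$ and to send $x$ to $\hat x$. It sends $\gen{thaw}_x$ and $\gen{freeze}_a$ to identities, $\gen{freeze}_y$ to $\hat y\,\gen{del}$, $\gen{freeze}_z$ to $\gen{del}\,\hat z$, and each $\gen{probe}$ to the corresponding $\gen{emit}$. This respects \eqref{eq:nat} and \eqref{eq:cancel}, since emitting a token and deleting it is the identity in $T_0$. For a word $w$ of $V$, let $\theta_w\colon\rho(w)\to w$ thaw the letters at the positions where $w$ has a wire of $\Omega$.

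\begin{lemma}\label{lem:thaw}
Every diagram $d\colon w\to w'$ of $V$ satisfies $\theta_w;d=\rho(d);\theta_{w'}$.
\end{lemma}

\begin{proof}
By interchange it suffices to consider generators. The claim is trivial for $\gen{thaw}$ and for the generators of $T$. For the others it is \eqref{eq:nat}.
\end{proof}

\begin{lemma}\label{lem:freeze}
For each balanced $W$ there is a diagram $P_W\colon W\to\hat W$ of $V$ with $P_W;\theta_W=\id$.
\end{lemma}

\begin{proof}
Put $P_I=\id$, $P_a=\gen{freeze}_a$ and $P_{UW}=P_UP_W$. For a bracketed item put
\[
P_{yWz}=(y\,P_W\,z);(\gen{probe}_y\,\hat W\,\gen{probe}_z);(y\,\gen{check}\,z);(\gen{freeze}_y\,\hat W\,\gen{freeze}_z).
\]
Compose with $\theta_{yWz}$. By \eqref{eq:cancel}, freezing and thawing the outer brackets amounts to deleting the two licences. In $T_0$ we have
\begin{equation}\label{eq:check}
\gen{check};(\gen{del}\,\hat W\,\gen{del})=\gen{del}\,\hat W\,\gen{del}.
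\end{equation}
The remaining deletions cancel the probes by \eqref{eq:cancel}. This leaves $y\,(P_W;\theta_W)\,z$, which is the identity by induction.
\end{proof}

\begin{proposition}\label{prop:K}
Sending each generator $g\colon u\to v$ to $P_u;J\hat g;\theta_v$ defines a functor $K\colon\Diag_{\mathcal B}\to\Diag_V$ that is full and faithful on balanced words.
\end{proposition}

\begin{proof}
By the two lemmas, a diagram $d\colon u\to w$ of $V$ with $u$ balanced satisfies
\begin{equation}\label{eq:normal}
d=P_u;\rho(d);\theta_w .
\end{equation}
So $\rho$ is injective on hom-sets with balanced source. Applying $\rho$ to Lemma~\ref{lem:freeze} gives $\rho(P_u)=\id$. Hence $\rho(Kd)=J\hat d$ for every diagram $d$ of $\mathcal B$. The map $d\mapsto J\hat d$ is a bijection $\Diag_{\mathcal B}(u,v)\to\Diag_T(\hat u,\hat v)$. It follows that $K$ respects the equations of $\mathcal B$ and is bijective on hom-sets between balanced words.
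\end{proof}

\subsection{Decomposition}

Generators with empty source can be applied between the wires of a codeword. We therefore have to read slices as nested structures.

\begin{definition}
A \emph{row} is a finite sequence of \emph{entries}. An entry is either a \emph{plain} letter of $\Omega$ or a \emph{symbol}. A symbol is a wire $h$ of $T$ together with a row, called a \emph{pocket}, in each gap between two consecutive letters of $\phi(h)$. The letters of $\phi(h)$ itself are \emph{code letters}. A pocket is \emph{inner} if it lies between the two letters of an $\mathsf a$ or a $\mathsf b$.

A row \emph{spells} a word over $\Omega$, obtained by writing out all codewords and pockets. Its \emph{label} is the word of $V$ that lists its entries.

A \emph{nest} is a row, called the top row, such that it and all the pockets below it satisfy the following condition. If $w$ is the label, then $\rho(w)$ is reachable in $T$
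\begin{itemize}
\item from some $\hat W$ with $W$ balanced, for the top row;
\item from some $t_y^mt_z^n$, for an inner pocket between $y$ and $z$;
\item from $I$, for any other pocket.
\end{itemize}
\end{definition}

By Lemma~\ref{lem:licence} and Proposition~\ref{prop:machine}(a) and (b), a nest has three properties.
\begin{enumerate}
\item[(N1)] Two consecutive plain entries never form a mismatched pair.
\item[(N2)] No pocket begins with $\ell$ or a plain closing bracket, and none ends with $\ell$ or a plain opening bracket.
\item[(N3)] A pocket with only plain entries is balanced.
\end{enumerate}

\begin{lemma}\label{lem:code}
In the word spelled by a nest, every occurrence of a codeword is a symbol whose pockets are empty. If the word is balanced, then the nest has no symbols.
\end{lemma}

\begin{proof}
Consider an occurrence of a mismatched pair $yz$. By (N1), one of its letters is a code letter. If it is $y$, then the inner pocket after $y$ is empty: by (N2) it cannot begin with a plain $z$, and symbols begin with opening brackets. So $z$ is a code letter too. The case of $z$ is symmetric.

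An occurrence $o$ of a codeword therefore consists of code letters. Delete all plain letters, and take a symbol with no letters left in its pockets. Since the code is overlap-free, this symbol either coincides with $o$ or is disjoint from it. In the second case, delete it and repeat. Thus $o$ consists of the letters of one symbol. Its pockets are empty because $o$ is a factor of the original word.

If the nest has a symbol, take one of maximal depth. By (N3) it gives a factor $yWz$ with $W$ balanced and $yz$ mismatched. A balanced word has no such factor.
\end{proof}

\begin{lemma}\label{lem:step}
A step of $F$, applied to the word spelled by a nest, is of one of two kinds.
\begin{enumerate}
\item It applies a generator of $V$ to consecutive entries of one row, all with empty pockets, and creates entries with empty pockets.
\item It probes a code letter, and so adds a token at the corresponding end of the inner pocket next to that letter.
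\end{enumerate}
In both cases the result is again a nest.
\end{lemma}

\begin{proof}
Each gap of the word is a position in exactly one row, which settles the generators with empty source. By Lemma~\ref{lem:code}, adjacent codewords are consecutive symbols of one row, with empty pockets. This settles $\gen{thaw}$ and the generators of $T$. Atoms are always plain. In a factor $y\,\phi(\ell)$ the letter $y$ is plain, since otherwise a pocket would begin with $\ell$, contrary to (N2). The same holds for $\phi(\ell)\,z$. Only a probe can therefore act on a code letter alone.

A step of the first kind extends the diagram that witnesses reachability for its row. A step of the second kind changes a label $w$ to $t_yw$ or $wt_z$, and we increase $m$ or $n$ by one.
\end{proof}

We say that the step \emph{takes place} in the row whose label it changes, or to which it applies its generator.

\begin{proposition}\label{prop:phi}
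The functor $\phi\colon\Diag_V\to\Diag_F$ is full and faithful on balanced words.
\end{proposition}

\begin{proof}
Let $d\colon u\to v$ be a diagram of $F$ between balanced words. Read $u$ as a nest with plain entries. By Lemma~\ref{lem:step} every slice inherits a nest, and by Lemma~\ref{lem:code} the last one has no symbols. The steps that take place in the top row thus form a diagram $\mathrm{top}(d)\colon u\to v$ of $V$. Clearly $\mathrm{top}(\phi(s))=s$.

\emph{Faithfulness.} We check that a rewrite of $d$ leaves the nests after the rewritten part unchanged, and preserves $\mathrm{top}(d)$ in $\Diag_V$.
\begin{itemize}
\item Two interchanged steps have disjoint sources. In either order they take place in the same rows and produce the same nest. So $\mathrm{top}(d)$ changes by an interchange or not at all.
\item Consider the image of an equation of $V$, other than the last equation of \eqref{eq:cancel} used at a code letter. As in Lemma~\ref{lem:step}, its source consists of consecutive entries of one row. Both sides take place in that row and produce the same entries. So $\mathrm{top}(d)$ changes by the same equation or not at all.
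\item If the last equation of \eqref{eq:cancel}, or its mirror image, is used at a code letter, then all its steps take place in a pocket and restore the nest.
\item In \eqref{eq:erase}, both sides take place in one row and delete the same entries. In the resulting nest, $pq$ is a symbol by Lemma~\ref{lem:code}. That row is therefore a pocket, and $\mathrm{top}(d)$ is unchanged.
\end{itemize}

\emph{Fullness.} If all steps take place in the top row, then $d=\phi(\mathrm{top}(d))$. Otherwise, choose a pocket of maximal depth in which some step takes place. It is empty when its symbol is created and when its symbol is consumed. In between, no step taking place elsewhere involves its contents or, if it is inner, its two bounding letters. By interchange we move all its steps to just after the creation of the symbol, with the probes of the bounding letters first.

These steps now consist of probes creating a word $w=t_y^mt_z^n$, followed by $\phi(s)$ for a diagram $s\colon w\to I$ of $V$. Here $w=I$ if the pocket is not inner. Lemma~\ref{lem:thaw} gives $s=\rho(s)$. By Proposition~\ref{prop:machine}(c) there is an $r$ such that $r;k_1=\rho(s)$, while $r;k_2$ deletes the tokens of $w$ one by one. The other pockets of the symbol are still empty, so \eqref{eq:erase} turns the first of these diagrams into the second. The deletions cancel the probes by \eqref{eq:cancel}. We have removed all steps of the pocket, and we conclude by induction on the number of steps.
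\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $(\Sigma,E)$ be an r.e.\ closed theory on finitely many sorts. There is a finite monoidal theory $F$, whose wires are exactly $\Omega$, such that $\Cat_{\Sigma,E}$ is isomorphic to the full subcategory of $\Diag_F$ on the types. The isomorphism is strict monoidal and fixes objects. From a term $f\colon X\to Y$ one can compute its diagram and a dual diagram $f^*\colon Y^*\to X^*$, and the diagram of $f\multimap g$ equals the juxtaposition $\lb f^*g\rb$.
\end{theorem}

\begin{proof}
Take $\mathcal B$ from Lemma~\ref{lem:bracket}. By Propositions~\ref{prop:K} and~\ref{prop:phi}, the computable functor $\phi K\colon\Diag_{\mathcal B}\to\Diag_F$ fixes objects and is full and faithful on balanced words.
\end{proof}

The hypotheses cannot be weakened. A finite theory has finitely many wires, and a computable translation into it makes equality of terms r.e. By Corollary~\ref{cor:lower}, we also cannot require the slices to be balanced.

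\subsection{Length of Proofs}

Call a calculus as in Theorem~\ref{thm:main} \emph{efficient} if terms are translated in polynomial time and all valid equalities of diagrams between types have short proofs.

\begin{theorem}\label{thm:short}
Let $(\Sigma,E)$ be an r.e.\ closed theory on finitely many sorts, with $\Sigma$ recognisable in polynomial time. It has an efficient calculus if and only if equality of its terms is in NP.
\end{theorem}

\begin{proof}
In an efficient calculus, a sequence of rewrites is a polynomial certificate of equality.

Conversely, let $\mathcal N$ consist of the equalities \eqref{eq:check} and all valid equalities of $T_0$ between frozen types. The value of a diagram, as defined in Lemma~\ref{lem:bracket}, can be computed as a term in polynomial time. So $\mathcal N$ is in NP, and we choose $T$ as in Proposition~\ref{prop:machine}(d). The translation then takes polynomial time, and the equalities of Lemmas~\ref{lem:thaw} and~\ref{lem:freeze} have short proofs.

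Let $d_1,d_2\colon X\to Y$ be equal diagrams of $F$ between types. Each round of the fullness argument in Proposition~\ref{prop:phi} has a short proof and decreases the number of steps. So $d_i=\phi(\mathrm{top}(d_i))$ has a short proof. By \eqref{eq:normal} and Proposition~\ref{prop:machine}(d), so does $\mathrm{top}(d_i)=P_X;Js_i;\theta_Y$ for some $s_i\colon\hat X\to\hat Y$ of polynomial size. By faithfulness $s_1=s_2$ holds in $\Diag_{T_0}$. This equality lies in $\mathcal N$, so $Js_1=Js_2$ has a short proof.
\end{proof}

For free categories we use the following known fact: \emph{if $\Sigma$ and $E$ are empty, equality of terms is decidable in polynomial time.} Terms translate in polynomial time into cut-free derivations. These denote the same morphism exactly when they are related by rule permutations~\cite{Trimble,BCST}, which holds exactly when they have the same canonical net~\cite{AHH}. The canonical net is computable in polynomial time.

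\begin{corollary}\label{cor:short}
The free closed symmetric monoidal category on a finite signature has an efficient calculus.
\end{corollary}

\begin{proof}
We turn the symbols of $\Sigma$ into hypotheses, as in~\cite{GHP}. For $f\colon P\to Q$ in $\Sigma$, put $H_f=P\multimap Q$. Consider pairs consisting of a list $f_1,\dots,f_n$ of symbols and a morphism $H_{f_1}\otimes\dots\otimes H_{f_n}\otimes X\to Y$ of the free category on the sorts alone. Take them up to simultaneous permutation of the list and of the factors.

These pairs form a closed symmetric monoidal category, in which composition and tensor product concatenate the lists and currying leaves them fixed. Interpret each symbol $f$ in it by evaluation. Substituting the names $I\to H_{f_j}$ into the image of a term gives back that term. Two terms are therefore equal exactly when their images agree up to a permutation. We can guess the permutation and apply the fact above, so equality is in NP.
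\end{proof}

By contrast, the $*$-autonomous theory of Example~\ref{ex:theories} has a PSPACE-hard word problem~\cite{HH}. It has a finite calculus, but no efficient one unless $\mathrm{NP}=\mathrm{PSPACE}$.

\section{Conclusions and Future Work}

The wires of Reader and Di Giorgio support a finite, sound and complete calculus with no side conditions, in which the equations of free categories have polynomial proofs. To obtain any finite calculus, the requirement that brackets be balanced in every slice has to be given up.

We have not found a small presentation that could be used by hand. Theorem~\ref{thm:lower} provides a first test for any candidate. Its proof uses two sorts, and we do not know whether the analogous bound holds with one.

Symmetry enters the construction only through Lemma~\ref{lem:bracket}. Propositions~\ref{prop:K} and~\ref{prop:phi} apply to every r.e.\ bracket theory, so they would also localise a calculus for biclosed or braided closed categories once it is given in that form.

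\appendix
\section{Formal construction of $T$}\label{app}

We prove Proposition~\ref{prop:machine} with two machines. The first makes the set of generators finite, and the second makes the set of equations finite.

\subsection{Machines}

Fix a finite set of \emph{base wires} and a set of \emph{base generators} between words of base wires. A \emph{machine} has finitely many tape letters and states, an initial state $q_0$, a set of stopping states, and two maps $\pi_1,\pi_2$ from tape letters to base words. We write $\pi_0(c)$ for the common value of $\pi_1(c)$ and $\pi_2(c)$, when they agree. We extend $\pi_i$ to words by fixing base wires and erasing states and markers.

The wires of the machine are its tape letters, its states, the \emph{markers} $\langle$ and $\rangle$, and the \emph{writers} $\wl_1,\wl_2,\wri_0,\wri_1,\wri_2$. Its generators come in two groups. First, there are finitely many \emph{rules} of the forms
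\[
\gen{start}\colon I\to\langle q_0\rangle,\qquad
\gen{read}\colon q\rangle\,x\to\gamma q'\rangle,\qquad
\gen{work}\colon\gamma q\delta\to\gamma'q'\delta'.
\]
Here $x$ is a base wire, $q$ and $q'$ are states, and $\gamma,\delta,\gamma',\delta'$ are words of tape letters. A work rule may also have $\langle$ prefixed to both sides, $\rangle$ suffixed to both sides, or both. Such rules can simulate any nondeterministic Turing machine with polynomial overhead. Second, for $i\in\{1,2\}$ and $j\in\{0,1,2\}$, there are the \emph{output generators}
\[
\begin{array}{lll}
\gen{stop}_i\colon q\to\wl_i\,\wri_i, & c\,\wl_i\to\wl_i\,\pi_i(c), & \langle\,\wl_i\to I,\\[2pt]
\gen{forget}_i\colon\wri_i\to\wri_0, & \gen{write}_j\colon\wri_j\,c\to\pi_j(c)\,\wri_j, & \gen{end}_j\colon\wri_j\,\rangle\to I,
\end{array}
\]
where $q$ is a stopping state and $c$ is a tape letter for which the right-hand side is defined.

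A \emph{run} is a diagram $r\colon u\to\langle\gamma q\delta\rangle$, from a base word $u$, that consists of a start at the left end followed by read and work steps.

A \emph{parse} is a finite sequence of entries, each a base wire or a \emph{block}. A block has a \emph{skeleton} of one of the forms
\[
\langle\gamma q\delta\rangle,\qquad\langle\gamma\,\wl_i,\qquad\wri_j\,\delta\rangle,
\]
and a parse, again called a pocket, between any two consecutive letters of the skeleton. A block of the first form records the run that produced its skeleton. The others record the index $i$ of the stop that produced them, their \emph{mode}.

Every slice of a diagram with base source inherits a parse, as follows. A base generator or a start acts on consecutive base entries, or at a position, of a single sequence. Now consider any other generator. A nonempty pocket begins with a base wire, $\langle$ or $\wri_j$. So the machine wires in the source of the generator are consecutive letters of one skeleton, with empty pockets between them. The letter $x$ of a read is the entry after that block. In every case the result is again a parse: the pockets inside the target are empty, and all pockets outside the source survive as pockets. In particular, no entry ever enters or leaves a pocket.

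Now let $\mathscr M$ be a strict monoidal category whose objects are the base words. Suppose that the base generators are interpreted in $\mathscr M$, and that each run $r\colon u\to C$ ending in a stopping state is assigned morphisms $\mu_i(r)\colon u\to\pi_i(C)$ for $i=1,2$.

The \emph{shadow} of a parse is a base word. It is obtained by replacing each running block with the source of its run, and each other block with the image of its tape letters under $\pi_i$, where $i$ is its mode. Pockets are ignored. The shadow of a step in the outermost sequence is the base generator itself for a base step, and $\mu_i(r)$ for $\gen{stop}_i$, with identities on either side. All other steps preserve the shadow of the parse, and their shadow is the identity. By composition, each diagram with base source has a shadow in $\mathscr M$.

\begin{lemma}\label{lem:shadow}
Let $d\colon w\to w'$ be a diagram with $w$ a base word.
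\begin{enumerate}
\item The shadow of $d$ is invariant under interchange.
\item It is invariant under replacing a subdiagram between base words by another with the same shadow.
\item Each base factor, prefix or suffix of $w'$ is respectively a factor, prefix or suffix of the target of some morphism of $\mathscr M$ with source $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A step that acts on a block has the unique state or writer of that block in its source. So two steps with disjoint sources act on different entries, and they produce the same parse in either order. If one of them lies in a pocket, it does so in both orders and has no effect on the shadow. Otherwise the two shadows are related by interchange in $\mathscr M$.

(2) The subdiagram acts on consecutive base entries of one sequence and replaces them by its target. It contributes its own shadow if that sequence is the outermost one, and an identity otherwise.

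(3) A base prefix, a base suffix, or a base factor in the outermost sequence survives in the shadow of the final parse. A base factor in a pocket survives in the shadow $v$ of that pocket. The history of the pocket gives a morphism $I\to v$, and hence a morphism $w\to wv$.
\end{proof}

\subsection{Finitely many generators}

The first machine has the base wires $\Lambda$ and no base generators. It reads a word $u$, guesses a generator $g\colon u\to v$ of $T_0$, and verifies the guess. It then leaves a copy of $v$ on its tape and enters its only stopping state. Both $\pi_1$ and $\pi_2$ send this copy to $v$. Put $\mathscr M=\Diag_{T_0}$ and $\mu_i(r)=g$.

Let $T_1$ consist of $\Lambda$ and the wires and generators of this machine. Its equations are all pairs of diagrams between base words that have equal shadows. This is an r.e.\ set. By Lemma~\ref{lem:shadow}, the shadow is well defined on the full subcategory of $\Diag_{T_1}$ on the base words, and it preserves composites and tensor products. It is injective by the choice of equations, and surjective because every generator is a shadow. Its inverse is a full and faithful functor $J_1\colon\Diag_{T_0}\to\Diag_{T_1}$.

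\subsection{Finitely many equations}

The second machine has the wires and generators of $T_1$ as its base, and fresh wires of its own. All its states are stopping states. Its tape letters are $x^0,x^1,x^2$ for each base wire $x$, together with scratch letters. For $i=1,2$ we put $\pi_i(x^0)=\pi_i(x^i)=x$, and $\pi_i$ erases the other tape letters.

Each rule $\sigma\colon\xi\to\xi'$ has two projections $\pi_i(\sigma)\colon\pi_i(\xi)\to\pi_i(\xi')$. A \emph{simulating} rule has the form $q\,u^i\to q'\,v^i$ for a base generator $g\colon u\to v$. Its $i$th projection is $g$ and its other projection is $\id_I$. Every other rule is \emph{silent}: it satisfies $\pi_i(\xi)=\pi_i(\xi')$ for both $i$, and its projections are identities. A run $r$ thus projects to two diagrams $\pi_1(r)$ and $\pi_2(r)$ of $T_1$.

Silent rules can read $x$ as $x^1x^2$, move along the tape and inspect it, exchange adjacent letters with superscripts $1$ and $2$, merge $x^1x^2$ into $x^0$, and carry out any computation on scratch letters. We can therefore give the machine the following program.
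\begin{enumerate}
\item Read a word $u$, and guess two diagrams $s_1,s_2\colon u\to v$ of $T_1$.
\item Perform $s_1$ on the letters $x^1$ and $s_2$ on the letters $x^2$, by simulating rules.
\item Either verify that $s_1=s_2$ is one of the equations of $T_1$ and finish with $\langle q_f\,v^0\rangle$, or, if $v=I$, finish with $\langle q_e\rangle$ without any verification.
\end{enumerate}
The states $q_f$ and $q_e$ occur in no other way. A completed run satisfies $\pi_i(r)=s_i$.

Let $\xi$ be one side of a rule, the target of a run, or the word $\langle q_f$. Let $\kappa_i(\xi)$ be the diagram that stops in mode $i$, writes out all tape letters of $\xi$, and removes each marker of $\xi$ together with the writer that reaches it. Put $\kappa_i(I)=\id$. The target of $\kappa_i(\xi)$ is $\pi_i(\xi)$, with a writer left over on each side that has no marker. Put $e=\langle q_e\rangle$ and $k_i=\kappa_i(e)$.

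The theory $T$ has the wires and generators of $T_1$ and of the second machine. Its only equations are the following, for $i=1,2$.
\begin{enumerate}
\item[(E1)] $\sigma;\kappa_i(\xi')=\kappa_i(\xi);\pi_i(\sigma)$ for each rule $\sigma\colon\xi\to\xi'$, where $\pi_i(\sigma)$ is placed between the leftover writers.
\item[(E2)] $(\gen{forget}_i\,c);\gen{write}_0=\gen{write}_i;(\pi_0(c)\,\gen{forget}_i)$ whenever $\pi_0(c)$ is defined, and $(\gen{forget}_i\,\rangle);\gen{end}_0=\gen{end}_i$.
\item[(E3)] $\kappa_1(\langle q_f);\gen{forget}_1=\kappa_2(\langle q_f);\gen{forget}_2$.
\item[(E4)] $c\,k_1=c\,k_2$ for each wire $c$ of the second machine other than $\rangle$, $\wl_1$ and $\wl_2$.
\end{enumerate}

\begin{lemma}\label{lem:second}
The inclusion of generators defines a full and faithful functor $J_2\colon\Diag_{T_1}\to\Diag_T$.
\end{lemma}

\begin{proof}
Every run $r\colon u\to C$ satisfies
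\begin{equation}\label{eq:undo}
r;\kappa_i(C)=\pi_i(r).
\end{equation}
To see this, let $\sigma\colon\xi\to\xi'$ be its last rule. By interchange, perform the part $\kappa_i(\xi')$ of $\kappa_i(C)$ first. Apply (E1), move $\pi_i(\sigma)$ past the remaining output steps, and use induction on the length of $r$.

For an equation $s_1=s_2$ of $T_1$, take a run with these projections that ends in $C=\langle q_f\,v^0\rangle$. By (E2) we can introduce a $\gen{forget}_i$ at the right end of $\kappa_i(C)$ and move it to the left end. Then (E3) gives $\kappa_1(C)=\kappa_2(C)$, and \eqref{eq:undo} gives $s_1=s_2$. So $J_2$ is well defined.

\emph{Faithfulness.} Take shadows in $\mathscr M=\Diag_{T_1}$, with $\mu_i=\pi_i$. A diagram of $T_1$ is its own shadow. So by Lemma~\ref{lem:shadow} it suffices to show that the four families of equations preserve shadows.

The two sides of (E1) produce the same parse. In a pocket they contribute nothing. In the outermost sequence they contribute $\pi_i(r;\sigma)$ and $\pi_i(r);\pi_i(\sigma)$, where $r$ is the recorded run; for a start, both contribute an identity. The two sides of (E2) produce the same parse and contribute nothing. In (E3) the recorded run has passed the verification, so its projections are equal in $\Diag_{T_1}$. The resulting parses differ only in a recorded mode, which does not matter because $\pi_1$ and $\pi_2$ agree on the letters $x^0$. In (E4) the letter $c$ is followed by a pocket, and both sides delete the same block from it.

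\emph{Fullness.} We show that a diagram between base words equals a diagram of $T_1$, by induction on the number of starts of the second machine. If there is none, all steps are base steps. Otherwise consider the last start, the block that it creates, and the two blocks into which this later splits.

Each pocket of these blocks is created empty and consumed empty, and only base steps take place in it. These steps form a diagram $s\colon I\to I$ of $T_1$. By interchange we move them to just after the creation of the pocket, where they lie to the right of a letter $c$ as in (E4). There is a run $I\to e$ with projections $s$ and $\id_I$. So \eqref{eq:undo} and (E4) give $c\,s=\id_c$. We may therefore assume that all these pockets stay empty.

Every step that does not act on these blocks now lies entirely to the left or to the right of each of them. By interchange, we postpone their start, read and work steps until just before the stop, and advance their remaining steps until just after it. We remove a possible $\gen{forget}_i$ by (E2). Up to interchange, the steps then form a subdiagram $r;\kappa_i(C)$. We replace it by $\pi_i(r)$, which removes one start.
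\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:machine}]
Put $J=J_2J_1$, which gives (a). For (b), apply Lemma~\ref{lem:shadow}(3) to the second machine and then to the first. For (c), replace $s_1$ and $s_2$ by diagrams of $T_1$ using Lemma~\ref{lem:second}. Take a run $w\to e$ with these projections and apply \eqref{eq:undo}.

For (d), let the first machine verify its guesses in polynomial time. Then $J_1$ can be computed in polynomial time, and so can the shadow $\bar d$ of a diagram $d$ of $T_1$ between words over $\Lambda$, as a diagram of $T_0$. The equations $d=J_1\bar d$, together with the images under $J_1$ of the equalities in $\mathcal N$, form an NP set of equations of $T_1$. Allow the second machine to use the corresponding verifier as an alternative to enumeration. These equations, and the pairs used with $q_e$, then have runs of polynomial length.

The proof of \eqref{eq:undo} uses a number of rewrites polynomial in the length of the run, so these equations have short proofs in $T$. Each round of the fullness argument in Lemma~\ref{lem:second} uses polynomially many interchanges and instances of \eqref{eq:undo}, (E2) and (E4). It does not increase the number of steps, since $\pi_i(r)$ has no more steps than $r$. Hence a diagram of $T$ between words over $\Lambda$ has a short proof of equality with a diagram $d$ of $T_1$, and so with $J\bar d$. The same bounds give short proofs in (c).
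\end{proof}

\end{document}
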